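# A Short Proof of the Equivariant Fried Identity for Suspension Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** For proper cocompact actions by locally compact unimodular groups, Hochs and Pirie expressed the equivariant Ruelle dynamical $\zeta$-function of the suspension flow of an equivariant isometry in terms of equivariant analytic torsion. Their identity yields the equivariant Fried conjecture for these flows whenever the torsion is well-defined. We give a short proof, based on Stokes' theorem and the Gaussian upper bound for the heat kernel at bounded times. The proof also removes several hypotheses, including the compatibility of cutoff functions, the positivity of Novikov–Shubin numbers, and the requirement that the group element lie in a compact subgroup.

## 1 Introduction

The Fried conjecture [3] compares analytic torsion with the value at $0$ of a $\zeta$-function that counts closed orbits of a flow. Hochs and Saratchandran [6, 7] defined versions $T_g$ and $R^g$ of these two quantities for an element $g$ of a group $G$ acting properly and cocompactly, and asked when $R^g(0)=T_g^2$. Hochs and Pirie [5] gave a positive answer for suspension flows of equivariant isometries, under a list of hypotheses. This paper contains a short proof of a stronger form of their main theorem.

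### Motivation

For the suspension of a compact manifold, the relation between torsion and closed orbits goes back to Milnor [11]. Both are governed by the Lefschetz numbers of the powers of the return map; see Section 3 of Shen's survey [12]. Lott [9] obtained related formulas for the delocalised torsion of mapping tori.

Hochs and Pirie carry this plan over to a noncompact manifold $Y$ with a $G$-equivariant isometry $T$. They introduce equivariant Euler characteristics $\chi_{(g,n)}$, which replace the Lefschetz numbers, and prove that

$$R^g_{\varphi,\nabla^E}(\sigma)=\exp\big(\sigma\chi_{(g,0)}\big)\,T_g(\nabla^E,\sigma^2)^2. \tag{1.1}$$

They compute the torsion from a fibration formula. This rests on a quotient formula and a product formula, and so on the large time behaviour of heat kernels. They compute $\chi_{(g,n)}$ from a fixed point theorem, which uses heat kernel asymptotics and the action of the centraliser of $g$ on fixed point sets. The fixed points then appear with different weights on the two sides of (1.1), and the equality of these weights is a hypothesis of their theorem.

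### Results

Theorem 2.3 states that (1.1) holds if the Laplacian has trivial $L^2$-kernel, the relevant fixed points are isolated, and the conjugacy class of $g$ satisfies one growth condition. The hypotheses of [5] imply these. As in [5], we express both sides through the numbers $\chi_{(g,n)}$. Three observations make this quick.

1. **One cutoff function suffices.** A cutoff function on the suspension, integrated over a unit time interval, is a cutoff function on $Y$. The same function then appears on both sides of (1.1), so there are no weights to compare.
2. **The heat trace can be computed at each fixed time.** It is a theta series with coefficients $-\chi_{(g,n)}$. These are independent of time, so they can be estimated at time $1$. No fibration formula or large time estimate is needed.
3. **The fixed point formula follows from Stokes' theorem.** The heat kernel is a closed form on $Y\times Y$. Near an isolated fixed point, an isometry can be contracted to a constant map without creating new fixed points. This gives the local contribution with no asymptotic expansion.

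Apart from the basic properties of heat operators on complete manifolds, the only analytic input is the standard bound (3.2).

Proposition 3.4, Theorem 3.6 and Proposition 5.2 are variants of results in [5], but no result of that paper is used. Independence of time is the McKean–Singer principle [10], and the compact case of the fixed point formula is classical [1]. Viewing the heat kernel as a form on $Y\times Y$ whose time dependence is exact is well known for compact manifolds; see Stern [13]. So is the computation of Lefschetz numbers by pulling back a Thom form along a graph; see Frumosu and Rosenberg [4].

### Outline of this paper

Section 2 contains the definitions and statements. The fixed point formula is proved in Section 3. Section 4 computes the Ruelle $\zeta$-function. Section 5 computes the torsion and completes the proofs.

## 2 Preliminaries and Results

Throughout, $G$ is a locally compact unimodular group with Haar measure $dx$. We fix $g\in G$ with unimodular centraliser $Z$, and an invariant measure $d(hZ)$ on $G/Z$. We abbreviate $g_h=hgh^{-1}$. Manifolds need not be connected, and points in different components are at infinite distance.

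### 2.1 Equivariant Analytic Torsion

Let $G$ act properly, cocompactly and isometrically on a Riemannian manifold $M$. A **cutoff function** is a non-negative $\psi_M\in C_c^\infty(M)$ with $\int_G\psi_M(xm)\,dx=1$ for all $m$. The **$g$-trace** of an equivariant operator $A$ with smooth kernel $\kappa$ is

$$\operatorname{Tr}_g(A)=\int_{G/Z}\int_M\psi_M(m)\operatorname{tr}\big(g_h\,\kappa(g_h^{-1}m,m)\big)\,dm\,d(hZ). \tag{2.1}$$

The operator is **$g$-trace class** if this converges absolutely. The value does not depend on the cutoff function [8, Lemma 3.1].

Let $E\to M$ be a Hermitian $G$-vector bundle with an invariant, flat, Hermitian connection $\nabla^E$. Write $\Delta_E$ for its Hodge Laplacian, and $F$ for multiplication by $k$ on $k$-forms. We only need the case where the $L^2$-kernel of $\Delta_E$ is zero. Following [5, 6], set $\mathcal T_g(t)=\operatorname{Tr}_g\big((-1)^FFe^{-t\Delta_E}\big)$ and

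$$T_g(\nabla^E,\lambda)=\exp\Big(-\frac12\,\frac{d}{dz}\Big|_{z=0}\frac1{\Gamma(z)}\int_0^\infty t^{z-1}e^{-\lambda t}\,\mathcal T_g(t)\,dt\Big). \tag{2.2}$$

Here $\operatorname{Re}\lambda$ is large, and the integral is continued meromorphically from large $\operatorname{Re}z$. We use the same notation for continuations in $\lambda$. The torsion is **well-defined** if (2.2) continues meromorphically to a connected open set containing $0$ and is holomorphic at $0$. In that case $T_g(\nabla^E)=T_g(\nabla^E,0)$.

The hypotheses of [5] involve **Švarc–Milnor functions** $l\colon G\to[0,\infty)$. We use only two of their defining properties:

- the sets $\{hZ: l(g_h)\le r\}$ are compact;
- for each compact $K\subseteq M$ there are $a,b>0$ with $\operatorname{dist}(xm,m)\ge a\,l(x)-b$ for all $x\in G$ and $m\in K$.

### 2.2 Ruelle Dynamical $\zeta$-Function

Let $\varphi$ be an equivariant flow on $M$ without stationary points. For $x\in G$ and real $\ell\neq0$, let $\Gamma^x_\ell$ be the set of flow curves with $\gamma(\ell)=x\gamma(0)$, modulo time shifts. To such a curve one attaches:

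- the map $P^x_\gamma$ induced by the derivative of $\varphi_\ell\circ x^{-1}$ on $T_{\gamma(0)}M/\mathbb R\gamma'(0)$;
- the endomorphism $\rho_x(\gamma)$ of $E_{\gamma(0)}$ given by parallel transport along $\gamma$ to $\gamma(-\ell)$, followed by $x$;
- the number $T_\gamma=\int_{I_\gamma}\psi_M(\gamma(s))\,ds$, where the interval $I_\gamma$ parametrises the image of $\gamma$ once, up to null sets.

The flow is **$g$-nondegenerate** if all the maps $1-P^g_\gamma$ are invertible. Assume this, and assume that $\Gamma^g_\ell$ is nonempty for only countably many $\ell$. Put

$$a_\ell(x)=\sum_{\gamma\in\Gamma^x_\ell}\operatorname{sgn}\det(1-P^x_\gamma)\,\operatorname{tr}\big(\rho_x(\gamma)\big)\,T_\gamma \tag{2.3}$$

for $x$ conjugate to $g$. The **equivariant Ruelle $\zeta$-function** [7] is given by

$$\log R^g_{\varphi,\nabla^E}(\sigma)=\lim_{r\to\infty}\int_{G/Z}\sum_{0<|\ell|\le r}\frac{e^{-|\ell|\sigma}}{|\ell|}\,a_\ell(g_h)\,d(hZ). \tag{2.4}$$

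It **converges absolutely** if this stays finite when all terms in (2.3) and (2.4) are replaced by their absolute values.

### 2.3 Results

Let $G$ act properly and cocompactly, by orientation-preserving isometries, on an oriented Riemannian manifold $Y$ of dimension $q$. Let $E_1\to Y$ be a Hermitian $G$-vector bundle with an invariant, flat, Hermitian connection $\nabla$, and let $\Delta$ be its Hodge Laplacian.

A **symmetry** is an isometry of $Y$ together with a lift to $E_1$ that preserves the metric and the connection. Fix a symmetry $T$ that commutes with $G$. Its **suspension** and **suspension flow** are

$$M=(Y\times\mathbb R)/\big((y,s)\sim(Ty,s-1)\big),\qquad \varphi_\ell[y,s]=[y,s+\ell].$$

The same construction applied to $E_1$ gives the flat bundle $(E,\nabla^E)$ over $M$. The map $Y\times[0,1]\to M$ is proper, surjective and equivariant, so $G$ acts properly and cocompactly on $M$. For $n\in\mathbb Z$, set

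$$\chi_{(g,n)}=\chi_{(g,n)}(\nabla)=\operatorname{Tr}_g\big((-1)^FT^ne^{-t\Delta}\big). \tag{2.5}$$

Convergence and independence of $t$ are proved in Proposition 3.4. We make two standing assumptions, both taken from [5].

- **(A1)** The $L^2$-kernel of $\Delta_E$ is zero.
- **(A2)** For every integer $n\ne0$, the fixed point set $Y^{g^{-1}T^n}$ is discrete, possibly empty.

The main theorem of [5], stated in Subsection 2.4 there, is the following.

**Theorem 2.1 (Hochs–Pirie).** *Assume that $g$ belongs to a compact subgroup of $G$, that the projection $P$ onto the $L^2$-kernel of $\Delta$ is $g$-trace class, and that (I) or (II) holds.*

*(I) $G/Z$ is compact and $\Delta$ has positive Novikov–Shubin numbers.*

*(II) $\operatorname{Tr}_g(T^nP)=0$ for all $n$. The $G$-action on $Y$ has a Švarc–Milnor function $l_G$ with respect to $g$, for which $\operatorname{vol}\{hZ:l_G(g_h)\le r\}$ grows at most exponentially. Moreover, $(x,k)\mapsto l_G(x)+|k|$ is a Švarc–Milnor function for the action of $G\times\mathbb Z$ with respect to every $(g,n)$.*

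*Assume also that (2.4) converges absolutely for large $\operatorname{Re}\sigma$. Finally, assume that for some Borel section of $G\to G/Z$ and some cutoff functions $\psi_Y$, $\psi_M$ and $\psi_G$ (the last for the right action of $Z$ on $G$),*

$$\int_G\psi_G(x)\psi_Y(xgy)\,dx=\frac1{p(y)}\int_{G/Z}\int_0^{p(y)}\psi_M[hy,s]\,ds\,d(hZ)$$

*for all $n\neq0$ and $y\in Y^{g^{-1}T^n}$, where $p(y)$ is the least period of $y$ under $T$.*

*Then (1.1) holds for large $\operatorname{Re}\sigma$. If $T_g(\nabla^E)$ is well-defined, then $R^g_{\varphi,\nabla^E}$ continues meromorphically, is holomorphic at $0$, and satisfies $R^g_{\varphi,\nabla^E}(0)=T_g(\nabla^E)^2$.*

In (II), the action of $G\times\mathbb Z$ may be taken on $Y$, as in the statement in [5], or on $Y\times\mathbb R$, as in the fibration formula there. Our proof covers both readings. We replace all the hypotheses of Theorem 2.1 by one condition.

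**Definition 2.2.** The element $g$ satisfies the **growth condition** if for every compact $K\subseteq M$ there are $C,c\ge0$ such that, for all $r\geq0$, the set

$$\{hZ\in G/Z:\ \operatorname{dist}(g_hm,m)\le r\text{ for some }m\in K\} \tag{2.6}$$

lies in a compact set of volume at most $Ce^{cr}$.

**Theorem 2.3.** *Suppose that $g$ satisfies the growth condition. Let $\psi_M$ be any cutoff function, and let $c$ be the constant in Definition 2.2 for $K=\operatorname{supp}\psi_M$. Then:*

*(a) the flow is $g$-nondegenerate, and (2.4) converges absolutely for $\operatorname{Re}\sigma>c$;*

*(b) $T_g(\nabla^E,\lambda)$ converges for $\operatorname{Re}\lambda>c^2$, and continues holomorphically to $\{\sigma^2:\operatorname{Re}\sigma>c\}$;*

*(c) the identity (1.1) holds for $\operatorname{Re}\sigma>c$;*

*(d) if $T_g(\nabla^E)$ is well-defined, then $R^g_{\varphi,\nabla^E}$ continues meromorphically, is holomorphic at $0$, and satisfies $R^g_{\varphi,\nabla^E}(0)=T_g(\nabla^E)^2$.*

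We prove Theorem 2.3 and deduce Theorem 2.1 in Subsection 5.2. The three special cases treated in [5] are contained in the following corollary, proved in Subsection 5.3.

**Corollary 2.4.**

*(a) If $G/Z$ is compact, for instance if $g=e$, then Theorem 2.3 applies with $c=0$.*

*(b) If $G$ is compact, then $T_g(\nabla^E)$ is well-defined and $R^g_{\varphi,\nabla^E}(0)=T_g(\nabla^E)^2$.*

*(c) If (II) holds, then Theorem 2.3 applies. If in addition $Z$ is compact and $|Y^{g^{-1}T^n}|\le Ce^{c'|n|}$ for all $n\neq0$, then (2.4) converges absolutely for $\operatorname{Re}\sigma>c'$.*

## 3 Proper Actions and Euler Characteristics

From here through Subsection 5.1 we assume the growth condition, and fix $\psi_M$ and $c$ as in Theorem 2.3. Assumption (A1) is not used in this section. Its results therefore also apply to the trivial line bundle in place of $E_1$, with the same $c$.

### 3.1 Proper Actions

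On $Y$ we always use the cutoff function

$$\psi(y)=\int_0^1\psi_M[y,s]\,ds. \tag{3.1}$$

Its support is compact because $Y\times[0,1]\to M$ is proper, and $\int_G\psi(xy)\,dx=1$ by Fubini's theorem. For $n\in\mathbb Z$, put

$$\delta_n(hZ)=\min_{y\in\operatorname{supp}\psi}\operatorname{dist}(g_hT^ny,y)\in[0,\infty].$$

**Lemma 3.1.** *The sets $\{\delta_n\le r\}$ are relatively compact. For each $a>0$ there is a $C_a$ such that $\int_{G/Z}e^{-a\delta_n^2}\,d(hZ)\le C_ae^{c|n|}$ for all $n$.*

*Proof.* If $y\in\operatorname{supp}\psi$, then $m=[y,s]$ lies in $\operatorname{supp}\psi_M$ for some $s$. Since $g_hm=[g_hT^ny,s-n]$, we have

$$\operatorname{dist}(g_hm,m)\le\operatorname{dist}(g_hT^ny,y)+|n|.$$

So $\{\delta_n\le r\}$ lies in a compact set of volume at most $Ce^{c(r+|n|)}$. The integral is therefore at most $\sum_{j\ge0}e^{-aj^2}Ce^{c(j+1+|n|)}$. ∎

The next lemma plays the role of Stokes' theorem on $Y/G$.

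**Lemma 3.2.** *If $\beta$ is a bounded, Borel, $G$-invariant $(q-1)$-form on $Y$, then $\int_Yd\psi\wedge\beta=0$.*

*Proof.* Insert $1=\int_Gx^*\psi\,dx$, and pull back the integrand by $x^{-1}$. By properness the integrands have compact support in $G\times Y$, so

$$\int_Yd\psi\wedge\beta=\int_G\int_Y\psi\;d\big((x^{-1})^*\psi\big)\wedge\beta\;dx=\int_Y\psi\;d\Big(\int_G(x^{-1})^*\psi\,dx\Big)\wedge\beta.$$

The last integral over $G$ is the constant $1$, because $G$ is unimodular. ∎

### 3.2 The Heat Kernel as a Differential Form

By cocompactness, $Y$ and $E_1$ have bounded geometry. Let $\kappa_t$ and $\kappa'_t$ be the kernels of $e^{-t\Delta}$ and $\nabla^*e^{-t\Delta}$. We use the Gaussian bound for manifolds of bounded geometry [2, Proposition 4.2; Proposition 5.2 in the arXiv version]. For each $t_1>0$ there are $C,a>0$ such that

$$|\kappa_t(y,y')|+t^{1/2}|\kappa_t'(y,y')|\le Ct^{-q/2}e^{-a\operatorname{dist}(y,y')^2/t}\qquad(0<t\le t_1,\ y,y'\in Y). \tag{3.2}$$

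Let $p_1,p_2\colon Y\times Y\to Y$ be the projections. Integration over the second factor is normalised by $p_{1*}(p_1^*\mu\wedge p_2^*\nu)=\mu\int_Y\nu$. The wedge product identifies $\Lambda^{q-k}T^*Y$ isometrically with the dual of $\Lambda^kT^*Y$. Hence an operator $A$ on $E_1$-valued forms with smooth kernel $\kappa$ can be written as

$$A\alpha=p_{1*}(p_2^*\alpha\wedge\omega),\qquad \alpha\in\Omega_c^\bullet(Y,E_1),$$

for a unique smooth form $\omega$ on $Y\times Y$ with values in the flat bundle $\operatorname{Hom}(p_2^*E_1,p_1^*E_1)$. We call $\omega$ the **kernel form** of $A$.

For a symmetry $\Phi$, define a scalar form on $Y$ by

$$\omega^\Phi=\operatorname{tr}(\Phi\circ j_\Phi^*\omega),\qquad j_\Phi(y)=(\Phi^{-1}y,y).$$

Then $|\omega^\Phi(y)|\le C|\kappa(\Phi^{-1}y,y)|$, where $C$ depends only on $q$ and the rank of $E_1$.

**Lemma 3.3.**

*(a) The kernel form of $(\nabla A-A\nabla)(-1)^F$ is $\nabla\omega$, and $(\nabla\omega)^\Phi=d(\omega^\Phi)$.*

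*(b) If $A$ preserves degrees, then $\omega^\Phi=\operatorname{tr}\big((-1)^F\Phi\,\kappa(\Phi^{-1}y,y)\big)\,dy$.*

*(c) If $A$ is $G$-equivariant, then $x^*\big(\omega^{x\Phi x^{-1}}\big)=\omega^\Phi$ for all $x\in G$.*

*Proof.* (a) The operator $\nabla$ commutes with $p_{1*}$ by Stokes' theorem, so the first claim is the Leibniz rule. The second holds because $\Phi$ preserves $\nabla$.

(b) The claim is pointwise and linear in $\omega$. So take $\omega=(p_1^*\mu\wedge p_2^*\nu)\otimes S$ with $\deg\mu=k$ and $\deg\nu=q-k$. Then $\kappa(y',y)\,dy$ is nonzero only in degree $k$, where it is the map

$$\alpha\otimes v\mapsto(-1)^k\,(\mu_{y'}\otimes Sv)\;(\alpha\wedge\nu_y).$$

The sign cancels against $(-1)^F$. Both sides of (b) thus equal $\operatorname{tr}(\Phi S)\,(\Phi^{-1})^*\mu\wedge\nu$.

(c) Since $G$ preserves the orientation, $\omega$ is invariant under the diagonal action. Also $j_{x\Phi x^{-1}}\circ x=(x\times x)\circ j_\Phi$. ∎

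Let $\omega_t$ be the kernel form of $e^{-t\Delta}$. Given $0<t_0<t_1$, put $Q=\int_{t_0}^{t_1}\nabla^*e^{-t\Delta}\,dt$, and let $\eta$ be the kernel form of $Q(-1)^F$. The heat operator commutes with $\nabla$, and hence $\nabla Q+Q\nabla=e^{-t_0\Delta}-e^{-t_1\Delta}$. By Lemma 3.3(a), these two facts say that

$$\nabla\omega_t=0,\qquad \omega_{t_0}-\omega_{t_1}=\nabla\eta. \tag{3.3}$$

### 3.3 Equivariant Euler Characteristic

**Proposition 3.4.** *The $g$-trace (2.5) converges absolutely and is independent of $t$. Moreover, $\chi_{(g,n)}=O(e^{c|n|})$.*

*Proof.* By (3.2) and Lemma 3.1, for each $t>0$ there is a $C_t$ such that, for all $n$,

$$\int_{G/Z}\int_Y\psi(y)\,\big|\kappa_t\big((g_hT^n)^{-1}y,y\big)\big|\,dy\,d(hZ)\le C_te^{c|n|}. \tag{3.4}$$

This proves convergence. It also gives the growth bound, by taking $t=1$, once independence of $t$ is known. By Lemma 3.3(b),

$$\operatorname{Tr}_g\big((-1)^FT^ne^{-t\Delta}\big)=\int_{G/Z}\int_Y\psi\,\omega_t^{g_hT^n}\,d(hZ). \tag{3.5}$$

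Consider $\beta=\int_{G/Z}\eta^{g_hT^n}\,d(hZ)$. By (3.2) and Lemma 3.1, this integral converges absolutely on $\operatorname{supp}\psi$, with a uniform bound. By Lemma 3.3(c), the same holds on $G\cdot\operatorname{supp}\psi=Y$, and $\beta$ is $G$-invariant. By (3.3), the values of (3.5) at $t_0$ and $t_1$ differ by

$$\int_{G/Z}\int_Y\psi\,d\big(\eta^{g_hT^n}\big)\,d(hZ)=-\int_Yd\psi\wedge\beta.$$

This is zero by Lemma 3.2. ∎

### 3.4 A Fixed Point Theorem

**Lemma 3.5.** *Let $\Phi$ be a symmetry whose fixed point set is discrete. Then:*

*(a) $\det(1-D_y\Phi^{-1})>0$ for all $y\in Y^\Phi$;*

*(b) $\sup_{0<t\le1}\int_K|\omega_t^\Phi|<\infty$ for every compact $K\subseteq Y$;*

*(c) $\displaystyle\lim_{t\to0}\int_Y\psi\,\omega_t^\Phi=\sum_{y\in Y^\Phi}\psi(y)\operatorname{tr}\big(\Phi|_{(E_1)_y}\big)$.*

*Proof.* By (3.2), $\omega_t\to0$ locally uniformly off the diagonal as $t\to0$. So we may work on a small closed geodesic ball $B$ around one fixed point $y_0$.

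In normal coordinates on $B$, the map $\Phi^{-1}$ is an orthogonal matrix $L$. It does not have $1$ as an eigenvalue, because $y_0$ is isolated. Hence

$$1-\tau L\ \text{ is invertible for all }\tau\in[0,1]. \tag{3.6}$$

This gives (a). It also gives $\operatorname{dist}(Ly,y)\ge\varepsilon|y|$ on $B$ for some $\varepsilon>0$. Thus $|\omega_t^\Phi(y)|\le Ct^{-q/2}e^{-a\varepsilon^2|y|^2/t}$, which proves (b).

The same bound shows that $\int_B(\psi-\psi(y_0))\,\omega_t^\Phi\to0$. For (c), it remains to prove that $\int_B\omega_t^\Phi\to\operatorname{tr}U$, where $U=\Phi|_{(E_1)_{y_0}}$.

Trivialise $E_1|_B$ by parallel sections. Then $\Phi$ acts on the fibres as the constant matrix $U$. By (3.3), $\xi_t=\operatorname{tr}(U\omega_t)$ is a closed $q$-form on $B\times B$. Define a homotopy $J\colon[0,1]\times B\to B\times B$ by $J_\tau(y)=(\tau Ly,y)$. Then $J_1^*\xi_t=\omega^\Phi_t$, and Stokes' theorem gives

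$$\int_B\omega_t^\Phi-\int_BJ_0^*\xi_t=\pm\int_{[0,1]\times\partial B}J^*\xi_t.$$

By (3.6), the compact set $J([0,1]\times\partial B)$ misses the diagonal. So the right hand side tends to $0$.

Finally, $J_0(y)=(y_0,y)$, so $J_0^*$ retains only the component of $\omega_t$ of bidegree $(0,q)$. That component is the heat kernel $\kappa^0_t$ on $0$-forms. By the initial condition for the heat equation, together with (3.2),

$$\int_BJ_0^*\xi_t=\operatorname{tr}\Big(U\int_B\kappa_t^0(y_0,y)\,dy\Big)\longrightarrow\operatorname{tr}U. \qquad ∎$$

**Theorem 3.6.** *For $n\ne0$,*

$$\chi_{(g,n)}=\int_{G/Z}\ \sum_{y\in Y^{g_hT^n}}\psi(y)\operatorname{tr}\big(g_hT^n|_{(E_1)_y}\big)\,d(hZ).$$

*Proof.* The set $Y^{g_hT^n}=h\,Y^{g^{-1}T^{-n}}$ is discrete by (A2). Let $t\to0$ in (3.5). By Proposition 3.4 and Lemma 3.5(c), it is enough to dominate $I_t(hZ)=\int_Y\psi\,\omega_t^{g_hT^n}$, for $t\le1$, by an integrable function on $G/Z$.

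Where $\delta_n>1$, the bound (3.2) gives

$$|I_t|\le Ct^{-q/2}e^{-a/(2t)}e^{-a\delta_n^2/2}\le C'e^{-a\delta_n^2/2},$$

which is integrable by Lemma 3.1.

The set $\{\delta_n\le1\}$ is relatively compact. So it has finite volume and lies in the image of a compact set $H\subseteq G$. For $h\in H$, Lemma 3.3(c) gives

$$|I_t(hZ)|=\Big|\int_Y(h^*\psi)\,\omega_t^{gT^n}\Big|\le\|\psi\|_\infty\int_{H^{-1}\operatorname{supp}\psi}\big|\omega_t^{gT^n}\big|.$$

This is bounded by Lemma 3.5(b). ∎

## 4 The Ruelle $\zeta$-Function for Suspension Flow

We compute (2.3) by cutting the flow curves into segments of unit length. It does not matter whether the curves close up.

**Proposition 4.1.** *The suspension flow is $g$-nondegenerate. For $\operatorname{Re}\sigma>c$, the expression (2.4) converges absolutely, and*

$$\log R^g_{\varphi,\nabla^E}(\sigma)=\sum_{n\ne0}\frac{e^{-|n|\sigma}}{|n|}\,\chi_{(g,n)}. \tag{4.1}$$

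*Proof.* Let $x=g_h$. The equation $\varphi_\ell[y,s]=x[y,s]$ holds precisely when $n=-\ell$ is an integer and $y$ is fixed by $\Phi=xT^n$. For such $\ell\neq0$, the images of the curves in $\Gamma^x_\ell$ are therefore partitioned by the segments

$$\{[y,s]:0\le s<1\},\qquad y\in Y^\Phi.$$

Consider the segment through $y$, and let $\gamma$ be the curve containing it.

- We have $\varphi_\ell\, x^{-1}[y',s]=[\Phi^{-1}y',s]$ for all $y'$. So $P^x_\gamma$ is conjugate to $D_y\Phi^{-1}$, and $\det(1-P^x_\gamma)>0$ by Lemma 3.5(a).
- Parallel transport for time $-\ell=n$ sends $[v,s]$ to $[v,s+n]=[T^nv,s]$. So $\rho_x(\gamma)$ is conjugate to $\Phi|_{(E_1)_y}$.
- By (3.1), the segment contributes $\psi(y)$ to $T_\gamma$.

Hence the flow is $g$-nondegenerate, and

$$a_{-n}(g_h)=\sum_{y\in Y^{g_hT^n}}\psi(y)\operatorname{tr}\big(g_hT^n|_{(E_1)_y}\big).$$

By Theorem 3.6, the integral of this function over $G/Z$ is $\chi_{(g,n)}$.

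If the terms of (2.3) are replaced by their absolute values, the integral is at most $\operatorname{rank}(E_1)\,N_n$, where

$$N_n=\int_{G/Z}\ \sum_{y\in Y^{g_hT^n}}\psi(y)\,d(hZ). \tag{4.2}$$

Theorem 3.6 identifies $N_n$ with the number $\chi_{(g,n)}$ for the trivial line bundle. So $N_n=O(e^{c|n|})$ by Proposition 3.4. This proves absolute convergence for $\operatorname{Re}\sigma>c$, and (4.1) follows. ∎

## 5 The Equivariant Fried Conjecture for Suspension Flow

### 5.1 Equivariant Torsion

Let $\theta_t(s)=(4\pi t)^{-1/2}e^{-s^2/(4t)}$ be the heat kernel of the real line.

**Lemma 5.1.** *For all $t>0$, the operator $e^{-t\Delta_E}$ is $g$-trace class in each degree, and*

$$\mathcal T_g(t)=-\sum_{n\in\mathbb Z}\chi_{(g,n)}\,\theta_t(n).$$

*Proof.* An $E$-valued form on $M$ can be written as $\alpha_0(s)+ds\wedge\alpha_1(s)$, where the $\alpha_i(s)$ are $E_1$-valued forms on $Y$ with $\alpha_i(s-1)=T\alpha_i(s)$. On each of the two components, $\Delta_E$ is the sum of the commuting operators $\Delta$ and $-\partial_s^2$. So $e^{-t\Delta_E}$ sends $\alpha_i$ to

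$$s\mapsto\int_{\mathbb R}\theta_t(s-s')\,e^{-t\Delta}\alpha_i(s')\,ds'=\int_0^1\sum_{n\in\mathbb Z}\theta_t(s-s'+n)\,T^ne^{-t\Delta}\alpha_i(s')\,ds'.$$

On the fundamental domain $Y\times[0,1)$, its kernel on each component at the pair $\big((y,s),(y',s)\big)$ is thus

$$\sum_{n\in\mathbb Z}\theta_t(n)\,T^n\kappa_t(T^{-n}y,y').$$

Insert this into (2.1). The kernel does not depend on $s$, so integration over $s$ turns $\psi_M$ into $\psi$. The sum and the integrals converge absolutely by (3.4), because $\sum_n\theta_t(n)e^{c|n|}<\infty$.

A $k$-form on $Y$ occurs on $M$ in degrees $k$ and $k+1$. The operator $(-1)^FF$ therefore gives it the total weight

$$(-1)^kk+(-1)^{k+1}(k+1)=-(-1)^k.$$

The claim now follows from (2.5). ∎

**Proposition 5.2.** *For $\operatorname{Re}\lambda>c^2$, the expression (2.2) converges. With the principal square root,*

$$T_g(\nabla^E,\lambda)=\exp\Big(-\frac{\sqrt\lambda}2\,\chi_{(g,0)}+\sum_{n\ne0}\frac{e^{-|n|\sqrt\lambda}}{2|n|}\,\chi_{(g,n)}\Big). \tag{5.1}$$

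*Proof.* We substitute Lemma 5.1 into (2.2). The term $n=0$ involves

$$\frac1{\Gamma(z)}\int_0^\infty t^{z-1}e^{-\lambda t}\theta_t(0)\,dt=\frac{\Gamma(z-\frac12)}{2\sqrt\pi\,\Gamma(z)}\,\lambda^{\frac12-z}.$$

Since $1/\Gamma(z)=z+O(z^2)$ and $\Gamma(-\frac12)=-2\sqrt\pi$, the derivative at $z=0$ is $-\sqrt\lambda$.

For $n\ne0$ and $\operatorname{Re}\lambda>0$ we use the classical integral

$$\int_0^\infty e^{-\lambda t}\,\theta_t(n)\,\frac{dt}t=\frac{e^{-|n|\sqrt\lambda}}{|n|}. \tag{5.2}$$

Put $W(t)=\sum_{n\ne0}|\chi_{(g,n)}|\,\theta_t(n)$. By Proposition 3.4, $W(t)=O(e^{-1/(8t)})$ as $t\to0$. By the same proposition and (5.2), $\int_0^\infty e^{-\lambda't}W(t)\,dt/t$ is finite for all real $\lambda'>c^2$. Hence, for $\operatorname{Re}\lambda>c^2$,

$$f(z)=\int_0^\infty t^{z-1}e^{-\lambda t}\sum_{n\ne0}\chi_{(g,n)}\,\theta_t(n)\,dt$$

is entire in $z$ and may be integrated term by term. The derivative of $f(z)/\Gamma(z)$ at $0$ is $f(0)$. Evaluating $f(0)$ by (5.2) gives (5.1). ∎

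### 5.2 The Equivariant Fried Conjecture

*Proof of Theorem 2.3.* Part (a) is contained in Proposition 4.1. By Proposition 3.4, the right hand side of (5.1) is holomorphic for $\operatorname{Re}\sqrt\lambda>c$. Together with Proposition 5.2, this gives (b). Putting $\lambda=\sigma^2$ in (5.1), squaring, and comparing with (4.1) gives (c).

For (d), let $V\ni0$ be a connected open set to which $T_g(\nabla^E,\lambda)$ continues. The set $\{\sigma:\sigma^2\in V\}$ is open, connected and contains $0$, and it is all of $\mathbb C$ if $V$ is. The right hand side of (1.1) is meromorphic on this set and continues $R^g_{\varphi,\nabla^E}$. It is holomorphic at $0$, with value $T_g(\nabla^E)^2$. ∎

By analytic continuation, (1.1) persists on any larger half-plane where (2.4) converges absolutely.

*Proof of Theorem 2.1.* By Theorem 2.3, it is enough to verify the growth condition. If $G/Z$ is compact, as in case (I), it holds with $c=0$.

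In case (II), let $K\subseteq M$ be compact, and let $\widetilde K\subseteq Y\times[0,1]$ be its preimage, which is compact. The Švarc–Milnor property for $G\times\mathbb Z$ gives $a,b>0$ such that

$$\operatorname{dist}\big((xT^ky,s-k),(y,s)\big)\ge a\big(l_G(x)+|k|\big)-b\ge a\,l_G(x)-b$$

for all $(x,k)\in G\times\mathbb Z$ and $(y,s)\in\widetilde K$. This holds in both readings of (II), because the projection onto $Y$ does not increase distances.

The infimum of the left hand side over $k$ is the distance from $x[y,s]$ to $[y,s]$ in $M$. So the set (2.6) is contained in $\{hZ:l_G(g_h)\le(r+b)/a\}$. By (II), this set is compact, and its volume grows at most exponentially in $r$. ∎

### 5.3 Special Cases

*Proof of Corollary 2.4.* Part (a) and the first claim in (c) were shown in the previous proof.

For (b), $M$ is compact, so (A1) gives $\mathcal T_g(t)=O(e^{-\varepsilon t})$ as $t\to\infty$, for some $\varepsilon>0$. The contribution of $t\ge1$ to the exponent in (2.2) is therefore holomorphic for $\operatorname{Re}\lambda>-\varepsilon$. For $t\le1$, Lemma 5.1 gives

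$$\mathcal T_g(t)=-\chi_{(g,0)}(4\pi t)^{-1/2}+O(e^{-1/(8t)}).$$

The contribution of this range is entire in $\lambda$, because

$$\int_0^1t^{z-3/2}e^{-\lambda t}\,dt=\sum_{k\ge0}\frac{(-\lambda)^k}{k!\,(z+k-\frac12)}.$$

So the torsion is well-defined, and Theorem 2.3(d) applies.

For the second claim in (c), let $Z$ be compact. Then integration over $G/Z$ is a fixed multiple of integration over $G$. Since $Y^{g_hT^n}=hY^{gT^n}$ and $\int_G\psi(hy)\,dh=1$, the number $N_n$ in (4.2) is that multiple of $|Y^{gT^n}|=|Y^{g^{-1}T^{-n}}|$. Hence $N_n=O(e^{c'|n|})$, and the proof of Proposition 4.1 gives absolute convergence for $\operatorname{Re}\sigma>c'$. ∎
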